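# Threshold-Free Binding of a Triplet at an Impurity Bond in the Spin-1 Antiferromagnetic Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

The infinite spin-1 antiferromagnetic Heisenberg chain with one bond multiplied by $\kappa>0$ is studied by rigorous methods. We prove that 1) the ground state is a gapped singlet for every $\kappa$, and a triplet lies below the bulk triplet gap $\Delta$ when the bond is very weak or very strong, 2) an arbitrarily slight weakening binds exactly one triplet, whereas a slight strengthening binds none, 3) the binding energy is $\Delta^2(1-\kappa)^2/[2e''(\pi)]+O((1-\kappa)^3)$, where $e(k)$ is the magnon dispersion. Binding without a threshold is also proved for every chain whose translation-invariant ground state is unique and gapped. In the AKLT chain it holds for all $0<\kappa<1$.

---

Haldane's prediction$^{1)}$ of a gap in the spin-1 antiferromagnetic Heisenberg chain, the AKLT model$^{2)}$ and Kennedy's study of the open chain$^{3)}$ led to the question of what a single altered bond does to the gap. Kaburagi, Harada and Tonegawa$^{4)}$ argued, from trial states and small chains, that a bond of relative strength $\kappa<1$ traps a triplet. Their Koster–Slater analysis gave the energy $\Delta-a(1-\kappa)^2$, and they set $a=\Delta$ by interpolating to the open chain. Later density-matrix renormalization-group studies disagreed with each other. Sørensen and Affleck$^{5)}$ found no level in the gap in a region around $\kappa=1$, while two other groups$^{6,7)}$ found a threshold only for $\kappa>1$. A large-$n$ treatment was given in ref. 8. The gap of the uniform chain has now been proved by OpenAI,$^{9)}$ and Tasaki has established the uniqueness$^{10)}$ and the topological index$^{11)}$ of its translation-invariant ground state. These theorems do not address the impurity level.

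In this letter we decide the threshold question for the Heisenberg chain itself and determine $a$ exactly in terms of bulk quantities. No quasiparticle picture is assumed. The properties of the magnon that we need are derived along the way.

The mechanism is simple. Multiplying every bond by $1-\varepsilon$ lowers the gap by $\varepsilon\Delta$, and translation invariance shares this change equally among the bonds. A slow magnon should therefore see one weakened bond as a well of integrated depth $\varepsilon\Delta$, and in one dimension any well binds. To turn this into a proof we must show that a low-energy excitation is a compact object, and we must remove the distortion of the ground state, whose second-order energy is of the same order as the binding energy.

We consider an infinite chain of finite-dimensional spins with a translation-invariant interaction $h_\ell$ between sites $\ell$ and $\ell+1$. The formal Hamiltonian is

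$$H_\kappa=\sum_{\ell\ne0}h_\ell+\kappa h_0 .\tag{1}$$

The Heisenberg chain has $h_\ell=\vec S_\ell\cdot\vec S_{\ell+1}$ with $S=1$. We assume throughout that the uniform chain has exactly one translation-invariant ground state $\omega$. Equivalently,$^{12)}$ exactly one translation-invariant state minimizes the energy per bond. We also assume that $\omega$ is gapped: in its GNS space $\mathcal H$, the kernel of the Hamiltonian $H\ge0$ is spanned by the cyclic vector $\Omega$, and the rest of the spectrum begins at $\gamma>0$. Such a state is pure.

The precise meaning of eq. (1) is $H_\kappa=H+(\kappa-1)h_0$ on $\mathcal H$. We write $E_0(\kappa)$ for the bottom of its spectrum and $\gamma(\kappa)$ for the gap above it. For the Heisenberg chain, $\mathcal H$ carries a representation of the rotation group with integer spins. Let $M=S^z_{\rm total}$ and $\mathcal H_m=\ker(M-m)$, and let $E_1(\kappa)$ be the bottom of the spectrum in $\mathcal H_1$. As in ref. 4 we put

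$$\Delta(\kappa)=E_1(\kappa)-E_0(\kappa),\qquad \Delta=\Delta(1).$$

Every multiplet of nonzero spin meets $\mathcal H_1$, so $H_\kappa\ge E_1(\kappa)$ on each $\mathcal H_m$ with $m\neq0$. Our results are the following.

**(I)** *For the Heisenberg chain and every $\kappa>0$, $H_\kappa$ has a unique ground state, which is a gapped singlet, and*

$$0<\Delta(\kappa)\le\min\Big\{\Delta,\ \frac{8\kappa}{3},\ \frac{64}{3\kappa}\Big\}.\tag{2}$$

*Whenever $\Delta(\kappa)<\Delta$, the level $E_1(\kappa)$ is isolated in $\mathcal H_1$ and belongs to a single triplet.*

**(II)** *For the Heisenberg chain, the lowest energy $e(k)$ of $H$ at momentum $k$ in $\mathcal H_1$ is smooth near $\pi$, with $e(\pi)=\Delta$ and $e''(\pi)>0$. There is $\delta>0$ such that, for $1-\delta<\kappa<1$, the spectrum of $H_\kappa$ with nonzero spin below $E_0(\kappa)+\Delta$ consists of exactly one triplet, and*

$$\Delta(\kappa)=\Delta-\frac{\Delta^2}{2e''(\pi)}(1-\kappa)^2+O\big((1-\kappa)^3\big).\tag{3}$$

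*For $1\le\kappa<1+\delta$ there is no such spectrum, and $\Delta(\kappa)=\Delta$.*

**(III)** *For any chain satisfying our assumptions there are $c,\delta>0$ such that, for $1-\delta<\kappa<1$, the first excited level of $H_\kappa$ is an isolated eigenvalue of finite multiplicity and*

$$0<\gamma(\kappa)\le\gamma-c(1-\kappa)^2.\tag{4}$$

*If $h_\ell\ge0$ and $\omega(h_\ell)=0$, as for the AKLT chain,$^{2)}$ this holds for all $0<\kappa<1$.*

We rely on the following published results.

(P1) The Heisenberg chain satisfies our assumptions. Its state $\omega$ is rotation invariant and is the limit of the ground states of even rings (ref. 10, Theorems 2.1 and 2.2, which rest on the computer-assisted ref. 9).

(P2) This state has Ogata index $-1$ (ref. 11, §2.4, with ref. 10, Theorem 2.3). That is, $\mathcal H$ factorizes across any bond, and the $\pi$ rotations of the right half chain about the $x$ and $z$ axes are implemented by anticommuting unitaries on the right factor. This is used only for the last two bounds in eq. (2).

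(P3) A gapped ground state of a finite-range chain is a pure product state composed with an automorphism $\alpha$, where $\alpha$ is generated in finite time by an exponentially decaying interaction.$^{13)}$

(P4) Let $\mathfrak A_X$ denote the operators supported in $X$. Call $A$ *almost local* if all the norms $|A|_n=\|A\|+\sup_{r\ge1}r^n\,{\rm dist}(A,\mathfrak A_{[-r,r]})$ are finite. By the Lieb–Robinson bound,$^{14)}$ $\alpha^{\pm1}$ preserve almost locality, uniformly in the choice of origin. So does the time evolution $\tau_t^\kappa$ of $H_\kappa$, with bounds polynomial in $t$ and locally uniform in $\kappa$. If $U$ is the translation and $\omega(B)=0$, exponential clustering$^{15)}$ gives

$$|\langle A\Omega,U^\ell B\Omega\rangle|\le C_n|A|_n|B|_n(1+|\ell|)^{-n}.\tag{5}$$

We first prepare a way of locating and separating excitations, modeled on the geometric methods for $N$-body Schrödinger operators.$^{16)}$ Statements about $M$ refer to the Heisenberg chain and are to be omitted otherwise.

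By (P3), $\omega$ is a pure product state for the *dressed* algebras $\alpha^{-1}(\mathfrak A_X)$. Thus $\mathcal H$ has an orthonormal product basis $|\sigma\rangle$ in which finitely many dressed sites differ from their state in $\Omega$. We call these sites *defects*, and denote the leftmost and rightmost by $\ell_-$ and $\ell_+$ (both $0$ for $\Omega$).

Fix a real even Schwartz function $w$ with $\int w=1$ whose Fourier transform is supported in $(-\gamma/2,\gamma/2)$. Following Hastings and Kitaev,$^{17)}$ put

$$\tilde h_\ell=\int w(t)\,\tau^1_t\big(h_\ell-\omega(h_\ell)\big)\,dt .$$

For almost local $A$ we have $\sum_\ell[\tau_t^1(h_\ell),A]=[H,A]$ for every $t$. Hence

$$\tilde h_\ell\Omega=0,\qquad HA\Omega=\sum_\ell\tilde h_\ell A\Omega .\tag{6}$$

Approximate $\tilde h_\ell$ within $O(r^{-\infty})$ by a self-adjoint dressed operator $g_r$ on $X=[\ell-r,\ell+r]$. If $q_X$ projects onto the absence of defects in $X$, then $\|g_rq_X\|=\|g_r\Omega\|=O(r^{-\infty})$. We may therefore replace $g_r$ by $(1-q_X)g_r(1-q_X)$. Taking successive differences, we obtain

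$$H=\sum_{X}\Phi_X,\qquad \Phi_Xq_X=0,\qquad \|\Phi_X\|=O(r^{-\infty}),\tag{7}$$

uniformly in $\ell$, where $\Phi_X$ is a self-adjoint dressed operator on $X$. This holds on the span of the $|\sigma\rangle$. That span is a core, because the almost local vectors $A\Omega$ are invariant under $e^{itH}$ and dressed local operators are dense in every $|\cdot|_n$. Starting from $S^z_\ell$ gives the same decomposition for $M$, so (a) and (b) below hold for $M$ as well.

(a) *If a bounded real function $\chi(\ell_-,\ell_+)$ has Lipschitz constant $L$ in each argument, then $\|[H,\chi]\|\le CL$.*

Indeed, $\Phi_X$ fixes the configuration outside $X$ and connects only configurations with a defect in $X$. For a given outside configuration with defects on both sides of $X$, $\chi$ is constant. Otherwise $X$ contains $\ell_-$ or $\ell_+$, and $\chi$ varies by at most $4rL$. Therefore

$$\pm i[\Phi_X,\chi]\le4rL\|\Phi_X\|\,\mathbf 1(X\ni\ell_-\text{ or }X\ni\ell_+).$$

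At fixed $r$ the indicators sum to at most $2(2r+1)$, and the sum over $r$ converges.

(b) *For an interval or half line $I$, let $J_I:\mathcal H\to\mathcal H\otimes\mathcal H$ be the isometry which puts the defects inside $I$ into the first factor and the others into the second. Write $H^{(2)}=H\otimes1+1\otimes H$, and similarly $M^{(2)}$. If $q$ projects onto the absence of defects within distance $d$ of the ends of $I$, then*

$$\|(H^{(2)}J_I-J_IH)\psi\|\le C\|(1-q)\psi\|+O(d^{-\infty})\|\psi\|.\tag{8}$$

For $X\subset I$ we have $J_I\Phi_X=(\Phi_X\otimes1)J_I$ and $(1\otimes\Phi_X)J_I=0$, so such terms cancel. The same is true for $X$ disjoint from $I$. The remaining terms have summable norms, and those with $2r<d$ vanish on the range of $q$. This proves eq. (8).

(c) *Let $\psi_n$ be unit vectors with bounded $\langle H\rangle$, and let $I_n$ be intervals with $|I_n|\to\infty$. There are sites $c_n\in I_n$ such that, for every $d$, the probability in $\psi_n$ of a defect within distance $d$ of $c_n$ tends to zero.*

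To see this, replace the state $\psi_n$ by the product of $\omega|_{I_n}$ and the restriction of $\psi_n$ to the complement. Only bonds touching $I_n$ change their energy. Since $H\ge0$,

$$\sum_{\text{bonds in }I_n}\big(\langle h_\ell\rangle_{\psi_n}-\omega(h_\ell)\big)\le\langle H\rangle_{\psi_n}+4\|h_0\|.$$

Every limit point of the average of the translates of $\psi_n$ over $I_n$ is thus a translation-invariant energy minimizer, and so equals $\omega$. The one-site defect projections, translated to the origin, form a norm-precompact family on which $\omega$ vanishes. Approximating this family by a finite subfamily shows that the mean density of defects in $I_n$ tends to zero. Averaging over $c_n$ at fixed $d$, followed by a diagonal choice, proves (c).

These facts bound the continuum from below. Let $\psi_n$ be unit vectors tending weakly to zero with $(H_\kappa-\lambda)\psi_n\to0$. Configurations confined to a bounded interval span a finite-dimensional space. Hence there are $R_n\to\infty$ such that $\psi_n$ has a defect outside $[-R_n,R_n]$ with probability tending to one.

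Use (c) to choose the ends of an interval $I$ in $[-R_n,-R_n/2]$ and $[R_n/2,R_n]$. Since $h_0$ is a norm limit of dressed local operators, eq. (8) gives

$$(H_\kappa\otimes1+1\otimes H-\lambda)J_I\psi_n\to0,$$

and $J_I\psi_n$ lies asymptotically in $\mathcal H\otimes\Omega^\perp$. If $\psi_n\in\mathcal H_1$, then also $(M^{(2)}-1)J_I\psi_n\to0$. When $M^{(2)}=1$, either the second factor has $M\ne0$ or the first has $M=1$. Consequently

$$\inf\sigma_{\rm ess}(H_\kappa)\ge E_0(\kappa)+\gamma,\qquad
\inf\sigma_{\rm ess}(H_\kappa|_{\mathcal H_1})\ge\min\{E_0(\kappa)+\Delta,\ E_1(\kappa)+\gamma\}.\tag{9}$$

For the Heisenberg chain we also need the Marshall sign rule$^{18)}$ in infinite volume. Use the $S^z$ basis of the physical spins, rotated by $\pi$ about the $z$ axis on odd sites. In this basis the off-diagonal elements of $h_\ell$ are nonpositive.

Let $\nu$ be the distribution of $(S^z_\ell)_{\ell\in\mathbb Z}$ in $\omega$. Let $\mu$ be a mixture, with positive weights, of its images under the countable group that shifts finitely many spins modulo 3. Represent a local matrix unit $|s\rangle\langle s'|$ on $L^2(\mu)$ by replacing $s'$ with $s$ and multiplying by the square root of the Radon–Nikodym derivative. The vector $(d\nu/d\mu)^{1/2}$ is cyclic. Its state $\omega'$ agrees with $\omega$ on diagonal operators, and

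$$\omega'(|s\rangle\langle s'|)=\lim\sum_t\sqrt{\nu(s,t)\,\nu(s',t)}\ \ge\ |\omega(|s\rangle\langle s'|)|.\tag{10}$$

Here $t$ runs over the configurations of the other spins in a growing interval. The equality is martingale convergence, and the inequality is Cauchy–Schwarz for each $t$.

Thus $\omega'(h_\ell)\le\omega(h_\ell)$. Also, $\omega'$ is invariant under translation combined with a uniform $\pi$ rotation about $z$. Its average over rotations about $z$ is therefore a translation-invariant minimizer and equals $\omega$. Since $\omega$ is pure, $\omega'=\omega$.

We may hence identify $\mathcal H$ with $L^2(\mu)$. The nonnegative functions form the closure of the vectors $A\Omega$ with $A$ local and entrywise nonnegative. The unitary $V=Ue^{i\pi M}$ implements the shift and preserves this cone. Since $M$ commutes with all multiplication operators, it is one of them, and $\mathcal H_m=L^2(\Sigma_m)$ for disjoint sets $\Sigma_m$.

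(d) *For $\kappa,t>0$, the operator $e^{-tH_\kappa}$ maps every nonzero nonnegative function in $\mathcal H_m$ to a function strictly positive on $\Sigma_m$.*

For entrywise nonnegative local $A$ and $B$, the even-ring analogue of $\langle A\Omega,e^{-tH_\kappa}B\Omega\rangle$ is nonnegative.$^{18)}$ Measure ring energies from the uniform ring's ground energy. By (P1) and the Lieb–Robinson bound, the corresponding real-time functions converge to those of $H_\kappa$. The spectral measures therefore converge weakly, and their supports have a common lower bound. So $e^{-tH_\kappa}$ preserves positivity.

Now suppose that the indicator of a subset of $\Sigma_m$ commutes with $H_\kappa$. It then commutes with $[[H_\kappa,S^z_\ell],S^z_{\ell+1}]$, a nonzero multiple of the spin-exchange term on bond $\ell$. These terms and the diagonal operators generate all local operators commuting with $M$, which act irreducibly on $\mathcal H_m$ because $\omega$ is pure. The subset is therefore trivial, and the semigroup is ergodic. An ergodic, positivity-preserving, self-adjoint semigroup is positivity improving,$^{19)}$ which proves (d).

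We now prove (I), which covers the cases $\kappa\ll1$ and $\kappa\gg1$. By eq. (9), $E_0(\kappa)$ is an isolated eigenvalue. Each ground multiplet meets $\mathcal H_0$. By (d) and the Perron–Frobenius theorem, the ground vector $\Omega_\kappa$ in $\mathcal H_0$ is unique and strictly positive. It overlaps the singlet $\Omega$, so it is a singlet and is the only ground state.

If $\Delta(\kappa)<\Delta$, eq. (9) shows that $E_1(\kappa)$ is an isolated eigenvalue in $\mathcal H_1$. Its eigenvector is likewise unique and positive. It overlaps the spin-1 vector $S_0^+\Omega\ge0$, so it belongs to a triplet.

To obtain $\Delta(\kappa)\le\Delta$, take a local $A$ raising $M$ by one, and let $A_\ell$ be its translate. By clustering, the mean excitation energy of $A_\ell\Omega_\kappa$ tends to $\omega(A^\dagger[H,A])/\omega(A^\dagger A)$ as $\ell\to\infty$. The infimum of this ratio over $A$ is $\Delta$.

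The other two bounds come from a twisted trial state, in the spirit of Tasaki's argument for edge excitations.$^{20)}$ Let $\mathcal R$ implement the $\pi$ rotation about $x$ of all sites to the right of bond $\ell$, and let $j_\ell\in\{1,\kappa\}$ be the strength of that bond. The operator $H_\kappa-j_\ell h_\ell$ and its conjugate by $\mathcal R$ generate the same dynamics. They differ by a constant, which is zero because their spectra have the same bottom.

By (P2), $\mathcal R$ anticommutes with $e^{i\pi M}$, so $\mathcal R\Omega_\kappa$ has odd $M$. Using the isotropy of $\Omega_\kappa$, we find

$$\Delta(\kappa)\le j_\ell\langle \mathcal R^\dagger h_\ell \mathcal R-h_\ell\rangle_{\Omega_\kappa}=-\tfrac43\,j_\ell\langle h_\ell\rangle_{\Omega_\kappa}.\tag{11}$$

The choice $\ell=0$ gives $8\kappa/3$.

For the last bound, let $Q$ project onto nonzero spin of the pair $(0,1)$, so that $h_0+2\ge Q$. Write $H_\kappa=H'+\kappa(h_0+2)+h_{-1}+h_1$, where $H'$ does not act on the pair. Since $(1-Q)h_{\pm1}(1-Q)=0$, we have $H'\ge E_0(\kappa)$. Applying $Q$ to the eigenvalue equation then gives $\kappa\|Q\Omega_\kappa\|\le4$. Hence $|\langle h_1\rangle|\le4\|Q\Omega_\kappa\|\le16/\kappa$, and eq. (11) with $\ell=1$ completes the proof of (I).

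We turn to $\kappa$ near 1, for which we need the bottom of the bulk spectrum. We treat two cases together: $(\mathcal S,\theta)=(\Omega^\perp,\gamma)$ for a general chain, and $(\mathcal S,\theta)=(\mathcal H_1,\Delta)$ for the Heisenberg chain. In the first case we set $V=U$ and omit all terms with $M$. Fix $E_*$ with $\theta<E_*<\theta+\gamma$, and let $\Pi$ project onto the part of $\mathcal S$ with $H\le E_*$. We claim that these states are compact in the sense that

$$\lim_{R\to\infty}\|\mathbf 1(\ell_+-\ell_->R)\,\Pi\|=0.\tag{12}$$

Let $\chi_R$ rise linearly from 0 to 1 as $\ell_+-\ell_-$ goes from $R$ to $2R$. If eq. (12) fails, $\|\chi_R\Pi\|$ stays away from zero. Choose a unit vector $\psi=\Pi\psi$ with $\|\chi_R\psi\|\ge(1-1/R)\|\chi_R\Pi\|$, and put $\phi=\chi_R\psi/\|\chi_R\psi\|$. Since $\|\chi_RH\psi\|\le E_*\|\chi_R\Pi\|$, (a) gives

$$\|H\phi\|\le E_*+O(1/R),\qquad\|(M-1)\phi\|=O(1/R).$$

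Take a smooth partition $\sum_j\eta_j(\ell_-)^2=1$ on scale $R$, with supports of length $R/2$ and bounded overlap. Applying (a) to $\sum_j\pm\eta_j$ and averaging over the signs gives $\sum_j\|[H,\eta_j]\phi\|^2=O(R^{-2})$, and likewise for $M$. Hence

$$\sum_j\big(\|H\eta_j\phi\|^2+R\|(M-1)\eta_j\phi\|^2\big)\le E_*^2+O(1/R).$$

Some normalized piece $\phi'$ therefore has $\|H\phi'\|\le E_*+o(1)$ and $\|(M-1)\phi'\|=o(1)$. In all its configurations, one fixed interval of length $R/2$ lies between $\ell_-$ and $\ell_+$.

Cut the chain in that interval at a site given by (c). Then $J_I\phi'\in\Omega^\perp\otimes\Omega^\perp$, and eq. (8) gives $\|H^{(2)}J_I\phi'\|\le E_*+o(1)$ and $(M^{(2)}-1)J_I\phi'\to0$. But on $\Omega^\perp\otimes\Omega^\perp$ we have $H^{(2)}\ge2\gamma$, and $H^{(2)}\ge\Delta+\gamma$ where $M^{(2)}=1$. This contradicts $E_*<\theta+\gamma$ and proves eq. (12).

For large $R$, the nonempty configurations with $\ell_+-\ell_-\le R$ thus carry at least $3/4$ of the weight of any $\psi=\Pi\psi$. There are boundedly many for each value of $\ell_-$. Each equals $B_\sigma\Omega$ for a dressed operator of norm one on $[\ell_-,\ell_-+R]$ with $\omega(B_\sigma)=0$.

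Approximate $B_\sigma$ by an operator in $\mathfrak A_{[\ell_--r,\ell_-+r]}$ with zero expectation. The errors, translated to the origin, tend to zero uniformly in every $|\cdot|_n$ as $r\to\infty$. By eq. (5) and Schur's test, the Gram matrix of the error vectors tends to zero in norm. Fix a large $r$ and expand the approximants in a basis. We obtain finitely many local vectors $u_j\in\mathcal S$ and a constant $c_0>0$ such that

$$\sum_{j,\ell}|\langle V^\ell u_j,\psi\rangle|^2\ge c_0\|\psi\|^2\qquad(\psi=\Pi\psi).\tag{13}$$

For $\mathcal S=\mathcal H_1$ we use matrix units as the basis, so that $u_j\ge0$.

Next we resolve the momentum. Let $\mathcal L$ be the space of vectors $A\Omega\in\mathcal S$ with $A$ almost local, and write $V=e^{i\hat p}$. On $\mathcal H_1$ the physical momentum is $k=\pi+p$. By (P4), $\mathcal L$ is invariant under $H$, $e^{itH}$, Schwartz functions $f(H)$ and smooth functions $g(\hat p)$. (Such energy filters were used in ref. 21 to create excitations assumed to be isolated.) For $u,v\in\mathcal L$ define

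$$\langle u,v\rangle_p=\sum_\ell e^{-ip\ell}\langle u,V^\ell v\rangle,\qquad\text{so that}\qquad
\langle u,g(\hat p)v\rangle=\int g(p)\langle u,v\rangle_p\frac{dp}{2\pi}.\tag{14}$$

This form is nonnegative, and it is smooth in $p$ by eq. (5). On the Hilbert space that it defines, $e^{itH}$ induces a strongly continuous unitary group. Its generator $H(p)$ has $\mathcal L$ as a core.

Letting $g$ concentrate at $p$ shows that $H(p)\ge\theta$ for every $p$. Applied to eq. (13) with $\psi=g(\hat p)f(H)u$, the same limit gives

$$\sum_j|\langle u_j,v\rangle_p|^2\ge c_0\|v\|_p^2\tag{15}$$

for all $v$ in the spectral subspace $H(p)<E_*$. That subspace is therefore finite dimensional. Let $e_1(p)\le e_2(p)\le\cdots$ be its eigenvalues, continued by the value $E_*$. In (II), $e(\pi+p)$ means $e_1(p)$.

Each $e_m$ is continuous. Upper semicontinuity follows from the min–max principle on $\mathcal L$. For lower semicontinuity, suppose that $p_n\to p$ and $e_m(p_n)\le\lambda<E_*$. Take a smooth $f\ge0$ equal to 1 on $[0,\lambda]$ and zero above $\lambda+\eta$. By eq. (15), the finite matrix $\langle u_i,f(H)u_j\rangle_{p_n}$ has at least $m$ eigenvalues not less than $c_0$. Its limit has rank at least $m$, so $e_m(p)\le\lambda+\eta$ for every $\eta>0$. Equation (14) now gives $\min_pe_1(p)=\theta$.

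We next remove the distortion of the ground state by quasi-adiabatic continuation.$^{22)}$ Put $\varepsilon=1-\kappa$. For small $|s|$, $H_{1-s}$ has a simple ground state and a gap at least $\gamma/2$. With $w_1(t)=\mathbf 1(t>0)-\int_{-\infty}^tw$, define

$$F_s=\int w(t)\tau_t^{1-s}(h_0)\,dt,\qquad K_s=\int w_1(t)\tau_t^{1-s}(h_0)\,dt,\qquad \frac{d\Gamma_s}{ds}=-iK_s\Gamma_s,\quad\Gamma_0=1.$$

Integration by parts gives $i[H_{1-s},K_s]=F_s-h_0$, and hence

$$\frac{d}{ds}\,\Gamma_s^\dagger H_{1-s}\Gamma_s=-\Gamma_s^\dagger F_s\Gamma_s .$$

By the choice of $w$, $F_s$ commutes with the ground projection of $H_{1-s}$. The ground vector of $\Gamma_s^\dagger H_{1-s}\Gamma_s$ therefore remains $\Omega$. Duhamel's formula and (P4) show that $F_s$, $K_s$ and $\Gamma_s$ are Lipschitz in $s$ in every $|\cdot|_n$. Integrating in $s$, we obtain

$$\Gamma_\varepsilon^\dagger\big(H_\kappa-E_0(\kappa)\big)\Gamma_\varepsilon=H+W,\qquad W\Omega=0,\qquad |W+\varepsilon\tilde h_0|_n\le C_n\varepsilon^2.\tag{16}$$

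For the Heisenberg chain, $\Gamma_\varepsilon$ and $W$ commute with rotations.

Let $B$ be almost local with $B\Omega=0$, and let $u=A\Omega\in\mathcal L$. Then

$$\|BV^\ell u\|=\|[B,A_\ell]\Omega\|\le C_{n,u}|B|_n(1+|\ell|)^{-n}.\tag{17}$$

In particular, the double sum below converges absolutely. Summing first at fixed $\ell'-\ell$ and using eq. (6), we get

$$\sum_{\ell,\ell'}e^{ip(\ell-\ell')}\langle V^\ell u,\tilde h_0V^{\ell'}u\rangle=\langle u,Hu\rangle_p .\tag{18}$$

This sum rule fixes the sign and the depth of the well.

We can now prove (III). Choose $p_0$ with $e_1(p_0)=\gamma$. This eigenvalue of $H(p_0)$ is isolated. By eq. (15), a suitable multiple $u$ of some $f(H)u_j$ therefore satisfies $\|u\|_{p_0}=1$ and $\langle u,Hu\rangle_{p_0}=\gamma$. The function $\langle u,(H-\gamma)u\rangle_p$ is smooth and nonnegative and vanishes at $p_0$, so it is at most $C|e^{ip}-e^{ip_0}|^2$. Take

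$$\psi=\sum_\ell e^{-\beta|\ell|-ip_0\ell}\,V^\ell u\in\Omega^\perp .$$

By eq. (14), $\beta\|\psi\|^2\to1$ as $\beta\to0$, and $\langle\psi,(H-\gamma)\psi\rangle\le C_1\beta$. By eqs. (16)–(18),

$$\langle\psi,W\psi\rangle=-\varepsilon\gamma+O(\varepsilon\beta+\varepsilon^2).$$

For small $\varepsilon>0$, the choice $\beta=\varepsilon\gamma/(2C_1)$ gives eq. (4). The level is discrete by eq. (9).

If $h_\ell\ge0$ and $\omega(h_\ell)=0$, then $h_\ell\Omega=0$ and $0\le h_0\le H$. For $0<\kappa\le1$ we thus have $H_\kappa\ge\kappa H$, the ground state is $\Omega$, and $\gamma(\kappa)$ is nondecreasing. Equation (4) then extends to all $0<\kappa<1$ with a smaller $c$. This proves (III).

For (II) we must know the minimum of $e_1$ in $\mathcal H_1$ precisely. We show that it is attained only at $p=0$, that it is simple, and that its curvature is positive.

Let $v_i\ge0$ be the vectors obtained from $\Omega$ by all local matrix units that raise $M$ by one. Put $\rho=\sum_ic_iv_i$ with $c_i>0$ and $\sum_ic_i(\|v_i\|+\|v_i\|_0)<\infty$. Then $\rho>0$ on $\Sigma_1$ and $\sum_\ell\langle\rho,V^\ell\rho\rangle<\infty$. Thus $\sum_\ell V^\ell\rho$ is finite almost everywhere. The first $\ell$ at which $V^\ell\rho$ is largest is a measurable function on $\Sigma_1$, and the shift changes it by one. If $\Sigma_*$ is its zero set, then

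$$\mathcal H_1=\bigoplus_{n\in\mathbb Z}V^nL^2(\Sigma_*).$$

For $g\in L^2(\Sigma_*)$ write $e^{-H}g=\sum_nV^nt_ng$. By (d), every $t_n$ is positivity improving, and $t_0$ is self-adjoint. Testing $e^{-H}\le e^{-\Delta}$ on long sums of translates gives

$$\sum_n\langle g,t_ng'\rangle\le e^{-\Delta}\|g\|\|g'\|\qquad(g,g'\ge0).$$

Hence $T(p)=\sum_ne^{ipn}t_n$ is a bounded operator.

A nonnegative $u=\sum_nV^nu^{(n)}\in\mathcal L$ satisfies $\|\sum_nu^{(n)}\|=\|u\|_0<\infty$. The span of such vectors is invariant under $e^{-H}$, and it is dense for each $\|\cdot\|_p$ because it contains all local vectors in $\mathcal H_1$. So, for every $p$, the map $u\mapsto\sum_ne^{ipn}u^{(n)}$ extends to an isometry into $L^2(\Sigma_*)$ that intertwines $e^{-H(p)}$ with $T(p)$.

If $e_1(p)=\Delta$, the image $g$ of a normalized eigenvector obeys

$$e^{-\Delta}=\sum_ne^{ipn}\langle g,t_ng\rangle\le\sum_n\langle|g|,t_n|g|\rangle\le e^{-\Delta}.$$

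Equality must hold term by term. The term $n=0$ forces the real part of every $e^{i\vartheta}g$ to have one sign, so $g$ is a constant phase times $|g|$. The term $n=1$ then forces $e^{ip}=1$. Finally, $e^{-\Delta}|g|\ge t_0|g|>0$, so no two such eigenvectors are orthogonal. The minimum is therefore unique and simple.

By continuity there are $b,p_1>0$ such that $e_1(p)<\Delta+b$ and $e_2(p)>\Delta+2b$ for $|p|\le2p_1$. Take a real smooth $f$ equal to 1 on $[0,\Delta+b]$ and zero above $\Delta+2b$. By eq. (15), for some $v=u_j\ge0$ the function $Z(p)=\|f(H)v\|_p^2$ is positive at $p=0$. After decreasing $p_1$, it is positive for $|p|\le2p_1$. On this interval

$$e_1(p)=\langle f(H)v,Hf(H)v\rangle_p\,/\,Z(p).$$

Thus $Z$ and $e_1$ are smooth there. They are even because $H$, $V$ and $v$ are real.

To see that $e_1''(0)>0$, consider

$$G_t(p)=\langle v,e^{-t(H-\Delta)}v\rangle_p=Z(p)e^{-t(e_1(p)-\Delta)}+O(e^{-2bt}).$$

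By (d) this is a cosine series with nonnegative coefficients. For every positive integer $m$ it follows that

$$G_t(0)-G_t(p)\le m^2\,[G_t(0)-G_t(p/m)].$$

If $e_1''(0)=0$, then $e_1(p)-\Delta=O(p^4)$. Fix a small $p\ne0$ and let $t=m\to\infty$. The inequality becomes $Z(0)\le-Z''(0)p^2/2$, which is false for small $p$. Hence $e''\equiv e_1''(0)>0$.

It remains to solve the weak-coupling problem for $H+W$ on $\mathcal H_1$. We follow Simon's treatment of one-dimensional Schrödinger operators.$^{23)}$ Let $\zeta$ be smooth, equal to 1 for $|p|\le p_1$ and supported in $|p|<2p_1$. Put

$$\varphi=\zeta(\hat p)Z(\hat p)^{-1/2}f(H)v\in\mathcal L .$$

The map $g\mapsto g(\hat p)\varphi$ identifies $L^2([-p_1,p_1],dp/2\pi)$ with the lowest band over $|p|\le p_1$, and $H$ acts there as $e_1(p)$. On the orthogonal complement in $\mathcal H_1$, $H-\Delta$ is bounded below by a positive constant.

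Write $W=YsY$ with $Y=|W|^{1/2}$ and $s={\rm sgn}\,W$. Since $\|YV^\ell\varphi\|^2\le\|\varphi\|\,\|WV^\ell\varphi\|$, eqs. (16) and (17) show that

$$y(p)=\sum_\ell e^{-ip\ell}\,YV^\ell\varphi$$

and its first two derivatives are $O(|\varepsilon|^{1/2})$. Put $y=y(0)$. For $z=\Delta-\eta^2$ with $\eta>0$,

$$Y(H-z)^{-1}Y=\int_{-p_1}^{p_1}\frac{|y(p)\rangle\langle y(p)|}{e_1(p)-\Delta+\eta^2}\frac{dp}{2\pi}+O(\varepsilon)
=\frac{|y\rangle\langle y|}{\eta\sqrt{2e''}}+N(\eta),\tag{19}$$

where $N(\eta)$ is continuous and $\|N(\eta)\|\le C|\varepsilon|$ uniformly in $\eta$. For the second equality, expand the numerator in $p$. The linear term drops out because $e_1$ is even, and the remainder $O(\varepsilon p^2)$ contributes $O(\varepsilon)$. For the constant term, $e_1(p)-\Delta=e''p^2/2+O(p^4)$ shows that the scalar integral is $1/(\eta\sqrt{2e''})+O(1)$.

The number $z$ belongs to the spectrum of $H+W$ exactly when $1+sY(H-z)^{-1}Y$ is not invertible. For small $|\varepsilon|$, eq. (19) turns this into the condition

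$$\eta\sqrt{2e''}=-\langle y,(1+sN(\eta))^{-1}sy\rangle .$$

The right-hand side equals $-\sum_{\ell,\ell'}\langle V^\ell\varphi,WV^{\ell'}\varphi\rangle+O(\varepsilon^2)$. By eqs. (16)–(18), the condition becomes

$$\eta\sqrt{2e''}=\varepsilon\Delta+O(\varepsilon^2),\tag{20}$$

with a real remainder that is continuous and uniform in $\eta$.

For small $\varepsilon<0$, eq. (20) has no positive solution, and eq. (2) gives $\Delta(\kappa)=\Delta$. For small $\varepsilon>0$ it has a solution by the intermediate value theorem, and every solution satisfies $\eta^2=\varepsilon^2\Delta^2/(2e'')+O(\varepsilon^3)$. This is eq. (3).

Finally, by eq. (19), the spectral subspace of $Y(H-z)^{-1}Y$ above $1/2$ has dimension at most one. The same then holds for $(H-z)^{-1/2}Y^2(H-z)^{-1/2}$. Since $W\ge-Y^2$, the form $H+W-z$ is nonnegative on a subspace of codimension at most one, for every $z<\Delta$. There is therefore exactly one state below $\Delta$ in $\mathcal H_1$, and by (I) it belongs to a triplet. This proves (II).

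We compare these results with published numerical work, which plays no part in the proofs. With $\Delta\simeq0.41$ and the magnon velocity $v\simeq2.5$,$^{24)}$ the relation $e''(\pi)=v^2/\Delta$ gives

$$a/\Delta=\Delta^2/(2v^2)\simeq0.013 .$$

The quadratic law of ref. 4 is thus correct, but its true coefficient is about seventy times smaller than the interpolated value $a=\Delta$. A shallow level of this depth has a decay length of about $37/(1-\kappa)$ sites. This offers an explanation of why it was not seen near $\kappa=1$ in the 100-site chains of ref. 5. On the other side, (I) and (II) show that $\kappa_{\rm c}=\inf\{\kappa>1:\Delta(\kappa)<\Delta\}$ satisfies $1<\kappa_{\rm c}\le64/(3\Delta)$. This proves the one-sided threshold reported in refs. 6 and 7.

In conclusion, a slightly weakened bond in the spin-1 Heisenberg chain always binds one triplet, and to leading order the binding energy depends only on the bulk gap and the curvature of the magnon band. Our constant $\delta$ is not explicit. For the Heisenberg chain we have proved binding for $0<\kappa<3\Delta/8$, for $1-\delta<\kappa<1$ and for $\kappa>64/(3\Delta)$, but not between the first two ranges. For the AKLT chain the whole interval $0<\kappa<1$ is covered. Result (II) concerns the singlet–triplet gap, as in ref. 4, and does not count singlet excitations; the unrestricted gap is treated by (III).
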